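\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:A}}
\newtheorem*{corA}{Corollary \ref{cor:qf}}
\newtheorem*{thmB}{Theorem \ref{thm:B}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}

\title{Conic bundles over fields with few square classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct rational multisections of conic bundles over infinite fields with finitely many square classes. We prove that every conic bundle over the projective line over an infinite quasi-finite field is unirational, which answers the unirationality part of a question of Boughattas for all infinite fields. Over any infinite field of characteristic not $2$ with finitely many square classes, we prove that a conic bundle with a rational point is unirational if its non-split fibers lie over rational points. Neither result restricts the number of singular fibers.
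\end{abstract}
\tableofcontents

\section{Introduction}
Let $k$ be a field. The surfaces studied in this paper form one of the two families of minimal geometrically rational surfaces over $k$, the other being the del Pezzo surfaces.
\begin{defn}
A \emph{conic bundle} over $k$ is a smooth projective surface $X$ with a morphism $\pi\colon X\to\P^1_k$ whose fibers are plane conics and whose generic fiber is smooth. A fiber is \emph{non-split} if it is irreducible but not geometrically irreducible.
\end{defn}
Iskovskikh \cite{isk67} asked whether a conic bundle with a rational point is unirational over $k$, and proved this for real closed fields. In characteristic not $2$, the answer is yes when there are at most seven singular geometric fibers; the last case is due to Koll\'ar and Mella \cite{km}. Without a bound on the number of singular fibers, positive answers were obtained by Yanchevski\u{\i} for henselian and pseudo-closed fields, by Voronovich for pseudo-algebraically closed fields, and by Mestre for finite fields that are large compared with the number of singular fibers. We refer to \cite{yan} and to the introduction of \cite{bou} for these results.

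A field is \emph{quasi-finite} if it is perfect with absolute Galois group $\widehat\Z$. Extending a question of Yanchevski\u{\i} about finite fields, Boughattas \cite{bou} asked the following.
\begin{que}\label{que:bou}
Let $X$ be a conic bundle over a quasi-finite field. Is $X$ unirational, and is $R$-equivalence trivial on $X$?
\end{que}
He proved unirationality when the non-split fibers lie over a union of rational points, one point of degree at most $2$, and one point of odd degree. For infinite fields we remove this hypothesis. Only the $2$-part of the Galois group plays a role, so we work in a larger class of fields.
\begin{defn}
A field is \emph{$2$-cyclic} if it has characteristic not $2$, it admits no ordering, and each of its finite extensions $L$ satisfies $|L^\times/L^{\times2}|\le2$.
\end{defn}
\begin{thmA}
Let $k$ be an infinite $2$-cyclic field, and let $\alpha\in\Br(k(t))$ have $2$-power order. Then there is a geometrically cyclic cover $\varphi\colon\P^1_k\to\P^1_k$ of $2$-power degree with $\varphi^*\alpha=0$. Its branch points can be chosen outside any given finite set.
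\end{thmA}
\begin{corA}
Every conic bundle over an infinite $2$-cyclic field, or over an infinite quasi-finite field, is unirational.
\end{corA}
When the non-split fibers lie over rational points, which is the main case treated in \cite{bou}, much less is needed from the field.
\begin{thmB}
Let $k$ be an infinite field of characteristic not $2$ with $k^\times/k^{\times2}$ finite. Let $X$ be a conic bundle over $k$ with $X(k)\ne\emptyset$, all of whose non-split fibers lie over rational points. Then there is a dominant rational map $\P^2_k\dashrightarrow X$ of degree dividing $|k^\times/k^{\times2}|$.
\end{thmB}
This applies to every infinite field of characteristic not $2$ with finitely generated absolute Galois group, for instance to the fixed field of any finite set of automorphisms of $\overline\Q$. Junker and Koenigsmann \cite{jk} conjecture that over such a field a smooth curve with one rational point has infinitely many. We do not use this conjecture.

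Here is an outline of the arguments. A base change $\varphi\colon\P^1\to\P^1$ kills the residues of a Brauer class when the points above its ramification locus have large enough residue fields. This is the approach of \cite{bou}. A cyclic base change has the form
\[\frac{t-a}{t-b}=c\,s^N,\]
and we must choose its branch points $a,b$. We color each $a\in k$ by the classes of $\theta-a$ modulo $N$-th powers, where $\theta$ runs over the ramification locus. There are finitely many colors. If $a$ and $b$ have the same color, then the residue extension above every $\theta$ is given by the single equation $s^N=c$. This proves Theorem~\ref{thm:A} unless $k(\sqrt{-1})$ contains all $2$-power roots of unity, in which case we fix the branch points and vary $c$ instead.

Theorem~\ref{thm:B} requires a tower of double covers, and a constant Brauer class could survive at the top. To rule this out, we carry a large configuration of rational points through the tower using the Hales--Jewett theorem. The idea of applying that theorem to a coloring by power classes is due to Im and Larsen \cite{il-hj}, who used it to find points on split hyperelliptic curves.

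Our results do not answer all of Question~\ref{que:bou}. We prove nothing new over finite fields. For $R$-equivalence we obtain triviality or finiteness under hypotheses on roots of unity (Theorem~\ref{thm:R}), but not triviality in general.

The simplest instance of the construction can be written out. Consider the surface
\[y^2-rz^2=f(t)=\lambda\prod_i(t-\theta_i),\qquad \theta_i\in k,\]
and suppose that $a\ne b$ satisfy $(\theta_i-a)/(\theta_i-b)=y_i^2$ with $y_i\in k^\times$ for all $i$. The substitution $(t-a)/(t-b)=rs^2$ gives
\[f(t)=f(b)\prod_i\frac{y_i^2-rs^2}{1-rs^2}.\]
Each factor in the product is a norm from $k(\sqrt r)(s)$. So if the fiber over $b$ has a rational point, the surface has a rational bisection.

\section{Preliminaries}
Except in the proof of Corollary~\ref{cor:qf}, all fields have characteristic not $2$. We write $\Br(K)\{2\}$ for the $2$-primary part of the Brauer group, and $(x,y)$ for the class of a quaternion algebra. A \emph{cover} is a nonconstant morphism $\P^1_k\to\P^1_k$.

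\subsection{Conic bundles and residues}
For each closed point $P\in\P^1_k$ there is a residue map
\[\partial_P\colon\Br(k(t))\{2\}\to H^1(k(P),\Q_2/\Z_2).\]
A class $\alpha$ is \emph{ramified} at $P$ if $\partial_P\alpha\ne0$, which happens for finitely many $P$. At a rational point $a$ where it is unramified, it has a value $\alpha(a)\in\Br(k)$. If $2\alpha=0$, we regard $\partial_P\alpha$ as an element of $k(P)^\times/k(P)^{\times2}$. We use two standard facts.
\begin{enumerate}[(R1)]
\item\label{R1} A class in $\Br(k(t))\{2\}$ that is unramified at all closed points of $\A^1_k$ comes from $\Br(k)\{2\}$. This is Faddeev's theorem; see \cite[\S6.9]{gs}.
\item\label{R2} If $\varphi$ is a cover and $Q$ lies over $P$ with ramification index $e$, then $\partial_Q(\varphi^*\alpha)$ is $e$ times the restriction of $\partial_P\alpha$ to $k(Q)$; see \cite[Proposition~1.4.7]{cts}.
\end{enumerate}
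The generic fiber of a conic bundle $X$ defines a class $\alpha_X\in\Br(k(t))$ with $2\alpha_X=0$. It is ramified exactly under the non-split fibers. It vanishes over an extension of $k(t)$ if and only if the generic fiber has a point over that extension. This gives the classical criterion of Enriques.

\begin{lem}\label{lem:enriques}
Suppose that $\varphi^*\alpha_X=0$ for a cover $\varphi$. Then there is a morphism $g\colon\P^1\to X$ with $\pi\circ g=\varphi$, and a dominant rational map $\P^2\dashrightarrow X$ of degree $\deg\varphi$.
\end{lem}
\begin{proof}
The base change of $X$ along $\varphi$ has as generic fiber a smooth conic over $k(s)$ with a rational point. This point gives $g$. It also shows that the base change is a $k$-rational surface, and this surface maps to $X$ with degree $\deg\varphi$.
\end{proof}

\subsection{Square classes}
A field of characteristic not $2$ with torsion-free procyclic absolute Galois group is $2$-cyclic. In particular this holds for the quasi-finite fields of characteristic not $2$. In general, $2$-cyclic fields have the following properties.

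\begin{lem}\label{lem:cyclic}
Let $k$ be $2$-cyclic, and let $L/k$ be a finite extension.
\begin{enumerate}[(i)]
\item If $N$ is a power of $2$, then $|L^\times/L^{\times N}|\le N$.
\item An element of $H^1(L,\Q_2/\Z_2)$ killed by $2^j$ restricts to zero on every finite extension $M/L$ of degree divisible by $2^j$.
\item $\Br(k)\{2\}=0$.
\item If every element of $k$ is a square, then $H^1(L,\Q_2/\Z_2)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Raising to the power $2^n$ maps $L^\times/L^{\times2}$ onto $L^{\times2^n}/L^{\times2^{n+1}}$, which gives (i).

Let $H$ be the group of a finite Galois extension of $L$. The fixed field of a Sylow $2$-subgroup of $H$ has at most one quadratic extension, so this subgroup is cyclic. By Burnside's transfer theorem, $H$ has a normal subgroup $H_0$ of odd order such that $H/H_0$ is a cyclic $2$-group.

For (ii) we may assume that $M/L$ is separable, since inseparable degrees are odd. Choose the Galois extension so that it contains $M$ and the given character $\chi$ factors through $H$. Then $\chi$ factors through $H/H_0$. Let $U\subset H$ correspond to $M$. The index of the image of $U$ in $H/H_0$ is the $2$-part of $[H:U]$. Hence this image consists of $2^j$-th powers, and $\chi|_U=0$.

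A pro-$2$ Sylow subgroup of the absolute Galois group of $k$ is procyclic by the above. It is torsion-free by the Artin--Schreier theorem, because $k$ has no ordering. So it is trivial or $\Z_2$, and $H^2(k,\mu_2)=0$. This proves (iii).

In (iv), $k$ has no quadratic extension, so $H=H_0$ for every finite Galois group $H$ over $k$. Thus all finite extensions of $k$, and hence of $L$, have odd degree.
\end{proof}

For Theorem~\ref{thm:B} we need only that finiteness of $K^\times/K^{\times2}$ passes to a quadratic extension $K'$. This follows from the exact sequence
\begin{equation}\label{eq:squares}
K^\times/K^{\times2}\to K'^\times/K'^{\times2}\xrightarrow{\ \mathrm{norm}\ }K^\times/K^{\times2};
\end{equation}
see \cite[Chapter~VII, \S3]{lam}.

\subsection{Monochromatic configurations}
The Hales--Jewett theorem \cite{hj} states that for a finite set $F$ and an integer $R$ there is an $n$ such that every coloring of $F^n$ with $R$ colors has a monochromatic combinatorial line. Such a line is obtained by choosing a nonempty $I\subset\{1,\dots,n\}$, fixing the coordinates outside $I$, and letting the coordinates in $I$ take a common value which runs over $F$. As in \cite{il-hj}, we transfer this to a field by a linear form.

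\begin{lem}\label{lem:gallai}
Let $k$ be infinite, let $F\subset k$ be finite, and let $R\ge1$. There is a finite set $S\subset k$ such that every coloring of $S$ with $R$ colors has a monochromatic subset $u+vF$ with $u\in k$ and $v\in k^\times$.
\end{lem}
\begin{proof}
Take $n$ as above. Since $k$ is infinite, there are $w_1,\dots,w_n\in k$ with $\sum_{i\in I}w_i\ne0$ for all nonempty $I$. Let $S$ be the image of $F^n$ under $(f_i)\mapsto\sum w_if_i$. A coloring of $S$ pulls back to $F^n$, and a monochromatic line maps onto a set $u+vF$ with $v=\sum_{i\in I}w_i$.
\end{proof}

\begin{lem}\label{lem:translate}
Let $k$ be infinite with $k^\times/k^{\times2}$ finite. For every finite $E\subset k$ and every $c\in k^\times$ there is an $x\in k$ with $x+E\subset c\,k^{\times2}$.
\end{lem}
\begin{proof}
Let $\Lambda$ be a set of representatives of the square classes, and put $F=\{0,1\}\cup\bigcup_{\lambda\in\Lambda}\lambda E$. Color $k$ by square classes, giving $0$ a color of its own. By Lemma~\ref{lem:gallai} some $u+vF$ is monochromatic. It has at least two elements, so it lies in a class $\gamma k^{\times2}$. Choose $\lambda\in\Lambda$ with $\gamma/(v\lambda)\in c\,k^{\times2}$, and set $x=u/(v\lambda)$. For $e\in E$ we then have $x+e=(u+v\lambda e)/(v\lambda)\in c\,k^{\times2}$.
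\end{proof}

\section{Cyclic base change}
Throughout this section $k$ is infinite. We fix $i=\sqrt{-1}$ in an algebraic closure, and write $\mu_{2^\infty}$ for the group of all $2$-power roots of unity.

\begin{defn}
Let $B$ be a finite set of closed points of $\P^1_k$. A cover $\varphi$ is \emph{$j$-inert over $B$} if $2^j$ divides $[k(Q):k(P)]$ for all $P\in B$ and all closed points $Q$ over $P$.
\end{defn}

We choose the coordinate $t$ so that $\infty\notin B$. For each $P\in B$ we fix a geometric point $\theta_P$ on $P$ and put $L_P=k(\theta_P)$. Every residue field above $P$ is isomorphic over $L_P$ to a field $k(\sigma)$ with $\varphi(\sigma)=\theta_P$.

\subsection{Varying the branch points}
\begin{prop}\label{prop:color}
Suppose that $k$ is $2$-cyclic and $\mu_{2^\infty}\not\subset k(i)$. Given $B$ and $j$, there are a power $N\ge2$ of $2$ and a partition of $k\smallsetminus B$ into finitely many parts with the following property. For any distinct $a,b$ in the same part, the cover defined by
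\[\frac{t-a}{t-b}=-s^N\]
is $j$-inert over $B$.
\end{prop}
\begin{proof}
The Galois group of $k(\mu_{2^\infty})/k(i)$ is a nontrivial subgroup of the torsion-free group $1+4\Z_2$, so it is infinite. The degrees $[L_P(\mu_{2N}):L_P]$ are therefore powers of $2$ which tend to infinity with $N$. Choose $N$ so that all of them are divisible by $2^j$.

Partition $k\smallsetminus B$ by the value of
\[a\longmapsto(\theta_P-a)_{P\in B}\in\prod_{P\in B}L_P^\times/L_P^{\times N}.\]
The target is finite by Lemma~\ref{lem:cyclic}(i). If $a$ and $b$ lie in the same part, then $(\theta_P-a)/(\theta_P-b)=y_P^N$ with $y_P\in L_P^\times$. A point $\sigma$ over $\theta_P$ satisfies $(\sigma/y_P)^N=-1$. Thus $k(\sigma)$ contains $L_P$ and a primitive $2N$-th root of unity, so its degree over $L_P$ is divisible by $2^j$.
\end{proof}

\subsection{Varying the twist}
\begin{prop}\label{prop:twist}
Suppose that $k$ is $2$-cyclic, contains a non-square, and satisfies $\mu_{2^\infty}\subset k(i)$. Let $a\ne b$ be points of $\P^1(k(i))$ not lying on $B$. If $i\notin k$, assume that they are conjugate over $k$. Let $N$ be a power of $2$ with
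\[N>2^{j+1}\sum_{P\in B}\deg P,\qquad N\ge2.\]
Then there is a cover of degree $N$, totally ramified over $a$ and $b$ and unramified elsewhere, which is $j$-inert over $B$.
\end{prop}
\begin{proof}
Put $k'=k(i)$. After a change of coordinate, $a,b\ne\infty$. Set $z(t)=(t-a)/(t-b)$.

We first choose a non-square $y\in k'$. If $k'=k$, any non-square will do. Otherwise $(-1,-1)=0$ by Lemma~\ref{lem:cyclic}(iii), so we can take $y$ of norm $-1$. It is not a square in $k'$ because $-1$ is not a square in $k$. In both cases $y$ has order $N$ in $k'^\times/k'^{\times N}$. Indeed, $y^{N/2}=x^N$ would give $y=\zeta x^2$ with $\zeta\in\mu_{2^\infty}\subset k'^{\times2}$.

For $0\le e<N$, define $t=\varphi_e(s)$ by
\[z(t)=y^{2e}z(s)^N.\]
This cover has the required ramification. It is defined over $k$: if $k'\ne k$, conjugation replaces the rational function $z$ by $1/z$ and the constant $y^{2e}$ by $y^{-2e}$, so it preserves the equation.

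Let $P\in B$ and $L'=L_P(i)$. Call $e$ \emph{bad for $P$} if
\[\bigl(z(\theta_P)\,y^{-2e}\bigr)^{2^j}\in L'^{\times N}.\]
If $e$ and $e'$ are both bad, then $y^{2^{j+1}(e-e')}\in L'^{\times N}$. Taking the norm to $k'$ shows that $N$ divides $2^{j+1}[L':k'](e-e')$. Since $[L':k']\le\deg P$, at most $2^{j+1}\deg P$ values of $e$ are bad for $P$. By the choice of $N$, some $e$ is bad for no $P\in B$.

Fix this $e$, and let $\varphi_e(\sigma)=\theta_P$. Then $k(\sigma,i)=L'(z(\sigma))$, and $z(\sigma)$ is an $N$-th root of $z(\theta_P)y^{-2e}$. As $\mu_N\subset L'$, Kummer theory shows that $[k(\sigma,i):L']$ is the order of this element in $L'^\times/L'^{\times N}$. That order is divisible by $2^{j+1}$. Since $[k(\sigma,i):k(\sigma)]\le2$, it follows that $2^j$ divides $[k(\sigma):L_P]$.
\end{proof}

\subsection{Proof of unirationality}
\begin{thm}\label{thm:A}
Let $k$ be an infinite $2$-cyclic field, and let $\alpha\in\Br(k(t))$ have $2$-power order. Then there is a geometrically cyclic cover $\varphi\colon\P^1_k\to\P^1_k$ of $2$-power degree with $\varphi^*\alpha=0$. Its branch points can be chosen outside any given finite set.
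\end{thm}
\begin{proof}
Let $B$ be the ramification locus of $\alpha$, and suppose that $2^j\alpha=0$. If $B$ is empty, then $\alpha=0$ by \ref{R1} and Lemma~\ref{lem:cyclic}(iii), and we take the identity. Otherwise $k$ contains a non-square, by Lemma~\ref{lem:cyclic}(iv).

If $\mu_{2^\infty}\not\subset k(i)$, one of the parts in Proposition~\ref{prop:color} is infinite, and we choose $a,b$ in it outside the given finite set. If $\mu_{2^\infty}\subset k(i)$, we apply Proposition~\ref{prop:twist}, where $a,b$ can also avoid this set because $k$ is infinite. Either way we obtain a geometrically cyclic cover $\varphi$ of $2$-power degree which is $j$-inert over $B$.

By \ref{R2} and Lemma~\ref{lem:cyclic}(ii), all residues of $\varphi^*\alpha$ vanish. By \ref{R1}, it lies in $\Br(k)\{2\}=0$.
\end{proof}

\begin{cor}\label{cor:qf}
Every conic bundle over an infinite $2$-cyclic field, or over an infinite quasi-finite field, is unirational.
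\end{cor}
\begin{proof}
For $2$-cyclic fields, combine Theorem~\ref{thm:A} and Lemma~\ref{lem:enriques}. It remains to treat a perfect field $k$ of characteristic $2$, where the following well-known argument applies. The equation of the generic fiber restricts to a diagonal form $f_0x^2+f_1y^2$ on a line through the radical of its polar form. This form has a nontrivial zero over $k(t)^{1/2}=k(t^{1/2})$. So the base change $t=s^2$ has a section, and we conclude as in Lemma~\ref{lem:enriques}.
\end{proof}

\section{Towers of double covers}
In this section $k$ is infinite and $k^\times/k^{\times2}$ is finite. The group $\Br(k)\{2\}$ need not vanish, so we must control the value of a Brauer class at one point as well as its residues.

\subsection{Construction of the tower}
For a non-square $r\in k$, put
\[\psi_r(s)=\frac{rs^2}{rs^2-1}.\]
This function has no pole in $k$. For $u\in k$ and $v\in k^\times$, the cover $t=u+v\psi_r(s)$ is branched over $u$ and $u+v$, and it satisfies
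\begin{equation}\label{eq:double}
\frac{t-u}{t-u-v}=rs^2.
\end{equation}

\begin{prop}\label{prop:tower}
Let $\theta_1,\dots,\theta_n\in k$ be distinct, let $c\in k^\times$, and set
\[A=\{a\in k: a-\theta_l\in c\,k^{\times2}\text{ for all }l\}.\]
Let $r_1,\dots,r_m\in k^\times$ be independent modulo squares, with $m\ge1$. Then there is a cover $\Phi$ of degree $2^m$ such that $\Phi(0)\in A$ and every closed point over $\theta_1,\dots,\theta_n,\infty$ has residue field $k(\sqrt{r_1},\dots,\sqrt{r_m})$.
\end{prop}
\begin{proof}
Put $K_j=k(\sqrt{r_1},\dots,\sqrt{r_j})$ and
\[R_j=|K_j^\times/K_j^{\times2}|^{2^j(n+1)},\]
which is finite by \eqref{eq:squares}. We first define finite subsets $S_j,F_j\subset k$ by descending induction. Let $S_m=\{0\}$. Given $S_j$, put
\[F_j=\{0,1\}\cup\psi_{r_j}(S_j).\]
If $j\ge2$, let $S_{j-1}$ be the set given by Lemma~\ref{lem:gallai} for $F_j$ and $R_{j-1}$ colors.

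We now construct, by ascending induction, covers $\varphi_j=u_j+v_j\psi_{r_j}$ such that $\Phi_j=\varphi_1\circ\dots\circ\varphi_j$ has the following properties:
\begin{enumerate}[(a)]
\item $\Phi_j(S_j)\subset A$;
\item the geometric preimage $\Theta_j$ of $\{\theta_1,\dots,\theta_n,\infty\}$ consists of $2^j(n+1)$ elements of $K_j$, each of which generates $K_j$ over $k$.
\end{enumerate}

For $j=1$, apply Lemma~\ref{lem:translate} to the set of differences $f-\theta_l$ with $f\in F_1$. This gives $u_1$ with $u_1+F_1\subset A$, and we take $v_1=1$. Then (a) holds. Since $u_1$ and $u_1+1$ lie in $A$, the left side of \eqref{eq:double} takes a nonzero square value $y^2$ at each $\theta_l$. It takes the value $1$ at $\infty$. The preimages of each of these points are therefore $\pm y/\sqrt{r_1}$ for some $y\in k^\times$, which gives (b).

Let $j\ge2$. Color $a\in S_{j-1}$ by the classes of $\theta-a$ in $K_{j-1}^\times/K_{j-1}^{\times2}$, for $\theta\in\Theta_{j-1}$. These differences are nonzero because $\theta\notin k$, and there are at most $R_{j-1}$ colors. Choose a monochromatic subset $u_j+v_jF_j\subset S_{j-1}$. Then $\varphi_j(S_j)\subset S_{j-1}$, so (a) holds. The points $u_j$ and $u_j+v_j$ have the same color, so for each $\theta\in\Theta_{j-1}$ we have
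\[\frac{\theta-u_j}{\theta-u_j-v_j}=y_\theta^2,\qquad y_\theta\in K_{j-1}^\times.\]
By \eqref{eq:double}, the preimages of $\theta$ under $\varphi_j$ are $\pm y_\theta/\sqrt{r_j}\in K_j$. The field generated by either one contains $\theta$, hence $K_{j-1}$, hence $\sqrt{r_j}$. This proves (b).

The cover $\Phi=\Phi_m$ has the required properties.
\end{proof}

\subsection{Killing the Brauer class}
\begin{thm}\label{thm:B}
Let $k$ be an infinite field of characteristic not $2$ with $k^\times/k^{\times2}$ finite. Let $X$ be a conic bundle over $k$ with $X(k)\ne\emptyset$, all of whose non-split fibers lie over rational points. Then there is a dominant rational map $\P^2_k\dashrightarrow X$ of degree dividing $|k^\times/k^{\times2}|$.
\end{thm}
\begin{proof}
Choose $x\in X(k)$ and a coordinate $t$ with $\pi(x)=\infty$. The fiber over $\infty$ is allowed to be singular. Let $\theta_1,\dots,\theta_n\in k$ be the ramification points of $\alpha=\alpha_X$ in $\A^1$, and let $\rho_1,\dots,\rho_n\in k^\times$ represent the residues. By \ref{R1},
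\begin{equation}\label{eq:alpha}
\alpha=\beta+\sum_{l=1}^n(\rho_l,\,t-\theta_l),\qquad\beta\in\Br(k).
\end{equation}
The residue at $\infty$ is $\rho=\prod\rho_l$.

Since $X$ is smooth at $x$ and $k$ is infinite, there is a formal arc $\operatorname{Spec}k[[w]]\to X$ through $x$ on which $1/t$ does not vanish identically. Replacing $w$ by $w^2$, we may assume that along this arc
\[t=c\,w^{-2e}(1+O(w)),\qquad c\in k^\times,\ e\ge1.\]
This defines an embedding $k(t)\subset k((w))$ over which the generic fiber has a point, so $\alpha$ vanishes in $\Br(k((w)))$. Each $t-\theta_l$ is $c$ times a square in $k((w))$. As $\Br(k)$ injects into $\Br(k((w)))$, equation \eqref{eq:alpha} gives
\begin{equation}\label{eq:const}
\beta+(\rho,c)=0.
\end{equation}
If $n=0$, this says that $\alpha=0$, and $X$ is rational.

Otherwise, let $r_1,\dots,r_m$ represent a basis of the subgroup of $k^\times/k^{\times2}$ generated by the $\rho_l$. Let $\Phi$ be the cover given by Proposition~\ref{prop:tower}. Every $\rho_l$ is a square in each residue field over $\theta_1,\dots,\theta_n,\infty$, so $\Phi^*\alpha$ is constant by \ref{R2} and \ref{R1}. Its value is $\alpha(a)$, where $a=\Phi(0)\in A$. By \eqref{eq:alpha} and \eqref{eq:const},
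\[\alpha(a)=\beta+\sum_l(\rho_l,c)=0.\]
We conclude by Lemma~\ref{lem:enriques}, since $\deg\Phi=2^m$ divides $|k^\times/k^{\times2}|$.
\end{proof}

\section{Applications}
\subsection{$R$-equivalence}
Two points of $X(k)$ are \emph{$R$-equivalent} if they can be joined by a chain of sets $g(\P^1(k))$, where the $g\colon\P^1\to X$ are $k$-morphisms. The rational points of a plane conic are all $R$-equivalent. So Lemma~\ref{lem:enriques} has the following consequence: if $\varphi^*\alpha_X=0$ and $a,b\in\varphi(\P^1(k))$, then all rational points of $X$ over $a$ and $b$ are $R$-equivalent. This applies when $\varphi$ is totally ramified over rational points $a$ and $b$.

\begin{thm}\label{thm:R}
Let $X$ be a conic bundle over an infinite $2$-cyclic field $k$. If $\mu_{2^\infty}\subset k$, then $R$-equivalence on $X$ is trivial. If $\mu_{2^\infty}\not\subset k(i)$, then it has finitely many classes.
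\end{thm}
\begin{proof}
Let $B$ be the ramification locus of $\alpha_X$. If $B$ is empty, then $\alpha_X=0$ and there is one class. So assume that $B\ne\emptyset$, in which case $k$ contains a non-square.

Suppose that $\mu_{2^\infty}\subset k$, and let $a\ne b$ be any two points of $\P^1(k)$. Apply Proposition~\ref{prop:twist} to $B\smallsetminus\{a,b\}$ with $j=1$. The residues of $\varphi^*\alpha_X$ over $a$ and $b$ vanish because the ramification index is even. The others vanish by Lemma~\ref{lem:cyclic}(ii). Hence $\varphi^*\alpha_X=0$, and the points over $a$ and $b$ are $R$-equivalent.

Suppose that $\mu_{2^\infty}\not\subset k(i)$, and take the partition of Proposition~\ref{prop:color} with $j=1$. For $a\ne b$ in the same part, the cover given there kills $\alpha_X$ and is totally ramified over $a$ and $b$. So each part accounts for at most one class. The finitely many remaining fibers account for at most one class each.
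\end{proof}

\subsection{Rational surfaces}
\begin{cor}
Let $k$ be an infinite quasi-finite field of characteristic not $2$. A smooth projective geometrically rational surface over $k$ with a rational point is unirational, unless it is birational to a del Pezzo surface of degree $1$ and Picard rank $1$.
\end{cor}
\begin{proof}
We may assume that the surface $Y$ is minimal. By \cite{isk79}, it is a del Pezzo surface of Picard rank $1$ or a conic bundle over a conic. In the second case the base has a rational point, and Corollary~\ref{cor:qf} applies. Del Pezzo surfaces of degree at least $3$ with a rational point are unirational \cite{manin,kollar}.

Suppose that $Y$ has degree $2$, so that it is a double plane branched along a smooth quartic. By \cite{stva}, $Y$ is unirational if it has a rational point outside the ramification curve and the exceptional curves. It therefore suffices to show that $Y(k)$ is Zariski dense. Let $p\in Y(k)$. A smooth quartic is not a strange curve, so all but finitely many lines through the image of $p$ meet it transversally. The preimages of those defined over $k$ are infinitely many elliptic curves with origin $p$. By a theorem of Im and Larsen \cite{il-cyc}, rational points are Zariski dense on every abelian variety over an infinite field of characteristic not $2$ whose finite separable extensions are all cyclic. Hence $Y(k)$ is dense.
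\end{proof}

\subsection{Regular Galois groups}
A finite group is \emph{regular over $k$} if it is the group of a Galois extension of $k(t)$ in which $k$ is algebraically closed.

\begin{cor}
Let $k$ be an infinite $2$-cyclic field. If $G$ is regular over $k$, then so is every central extension $\widetilde G$ of $G$ by $\Z/2$. In particular, every finite $2$-group is regular over $k$.
\end{cor}
\begin{proof}
Let $E/k(t)$ be a regular extension with group $G$. If $\widetilde G=G\times\Z/2$, adjoin $\sqrt{t-a}$, where $a\in k$ is not a branch point of $E$.

Suppose that the central extension does not split. The obstruction to lifting $\operatorname{Gal}(k(t)^{\mathrm{sep}}/k(t))\to G$ to $\widetilde G$ is a class $\alpha\in H^2(k(t),\Z/2)=\Br(k(t))[2]$. By Theorem~\ref{thm:A}, it is killed by a geometrically cyclic cover $t=\varphi(s)$ whose branch locus is disjoint from that of $E$. Over $\overline k$, the intersection of the two extensions is unramified over $\P^1$, hence trivial. So $E(s)/k(s)$ is regular with group $G$, and the corresponding homomorphism lifts to $\widetilde G$. Under this lift, the image of the geometric Galois group is a subgroup of $\widetilde G$ mapping onto $G$. It is all of $\widetilde G$ because the extension does not split. Thus $\widetilde G$ is regular over $k$.
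\end{proof}

\begin{thebibliography}{STVA14}
\bibitem[Bou24]{bou} E.~Boughattas. Unirationality and $R$-equivalence for conic bundles over quasi-finite fields. arXiv:2410.19686, 2024.
\bibitem[CTS21]{cts} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov. \emph{The Brauer--Grothendieck group}. Springer, 2021.
\bibitem[GS06]{gs} P.~Gille and T.~Szamuely. \emph{Central simple algebras and Galois cohomology}. Cambridge University Press, 2006.
\bibitem[HJ63]{hj} A.~W.~Hales and R.~I.~Jewett. Regularity and positional games. \emph{Trans. Amer. Math. Soc.} 106, 1963.
\bibitem[IL08]{il-cyc} B.-H.~Im and M.~Larsen. Abelian varieties over cyclic fields. \emph{Amer. J. Math.} 130, 2008.
\bibitem[IL13]{il-hj} B.-H.~Im and M.~Larsen. Some applications of the Hales--Jewett theorem to field arithmetic. \emph{Israel J. Math.} 198, 2013.
\bibitem[Isk67]{isk67} V.~A.~Iskovskikh. Rational surfaces with a pencil of rational curves. \emph{Mat. Sb.} 74, 1967.
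\bibitem[Isk79]{isk79} V.~A.~Iskovskikh. Minimal models of rational surfaces over arbitrary fields. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 43, 1979.
\bibitem[JK10]{jk} M.~Junker and J.~Koenigsmann. Schlanke K\"orper (slim fields). \emph{J. Symbolic Logic} 75, 2010.
\bibitem[KM17]{km} J.~Koll\'ar and M.~Mella. Quadratic families of elliptic curves and unirationality of degree 1 conic bundles. \emph{Amer. J. Math.} 139, 2017.
\bibitem[Kol02]{kollar} J.~Koll\'ar. Unirationality of cubic hypersurfaces. \emph{J. Inst. Math. Jussieu} 1, 2002.
\bibitem[Lam05]{lam} T.~Y.~Lam. \emph{Introduction to quadratic forms over fields}. American Mathematical Society, 2005.
\bibitem[Man86]{manin} Yu.~I.~Manin. \emph{Cubic forms}. Second edition, North-Holland, 1986.
\bibitem[STVA14]{stva} C.~Salgado, D.~Testa, and A.~V\'arilly-Alvarado. On the unirationality of del Pezzo surfaces of degree two. \emph{J. Lond. Math. Soc.} 90, 2014.
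\bibitem[Yan92]{yan} V.~I.~Yanchevski\u{\i}. $K$-unirationality of conic bundles over large arithmetic fields. \emph{Ast\'erisque} 209, 1992.
\end{thebibliography}
\end{document}
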